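# Chaotic Updating Does Not Fix the Universality Class of the Bak–Sneppen Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Bak–Sneppen model have suggested that replacing noise by any chaotic map preserves the universality class, and that the threshold is governed by the time correlation of the map. We prove that both statements fail in general. For every $\theta\in[0,1)$ we construct an expanding, mixing, exactly $\delta$-correlated map whose all-return exponent is at most $\theta$; the value for noise is $0.42$. We also construct exponentially mixing, $\delta$-correlated maps whose threshold lies at a quantile arbitrarily close to $1$. Finally, for maps with three chaotic bands, including a logistic map, we find the distribution of the minimum exactly for an open set of initial conditions. There the threshold has its lowest possible value and the all-return exponent is at least $1/2$.

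## I. Introduction

Many natural systems change in bursts of all sizes, separated by quiet periods. Self-Organized Criticality (SOC) [1] explains this by dynamics that approach a critical point without tuning. Its simplest evolutionary example is the Bak–Sneppen (BS) model [2], in which the least fit species and its neighbors repeatedly receive new random fitnesses. The exponents are known numerically [3,4]. Meester and Znamenski proved that the threshold is non-trivial [5], and Hénard recently identified the stationary state [6]. These proofs rely on the independence of successive fitnesses.

De Los Rios, Valleriani and Vega asked whether the noise is needed [7]. They replaced it by Bernoulli, logistic and tent maps and drew two conclusions from their simulations. First, chaotic updating leaves the exponents unchanged. Second, the threshold rises with the time correlation of the map, while higher correlations have no measurable effect. They left open the exact relation between correlation time and threshold. Later numerical work supported universality [8,9], and Garcia and Dickman proposed that it holds for all isotropic rules without new conserved quantities [9]. Vilela Mendes studied the Lyapunov spectrum of the deterministic model [10]. We know of no earlier proof concerning its threshold or exponents.

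In this paper we show that chaotic maps do not form a single universality class. We also show that the threshold is not a function of the invariant density and the autocorrelation, so the relation sought in [7] does not exist in general. The rules of the model are left unchanged. All proofs count the values used along a single history, and all bounds are uniform in the system size.

Section II defines the model and derives a sum rule. Section III introduces the maps, and Sec. IV gives the results and their proofs. Conclusions and open problems are in Sec. V.

## II. General description of the model

Each site of a ring of $N\ge3$ sites carries a fitness in $[0,1]$. Given a map $F$, step $n$ of the dynamics is as follows.

1. Find the site $X_n$ of smallest fitness, called the active site. Ties may be broken in any way.
2. Replace $f$ by $F(f)$ at $X_n-1$, $X_n$ and $X_n+1$.

We say that the three old values are *consumed*. Frequencies are time averages per step. We never assume that they converge: lower bounds refer to the $\liminf$ and upper bounds to the $\limsup$.

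Let $\nu(q)$ be the frequency of steps whose minimum exceeds $q$. These steps separate the $q$-avalanches, so the mean avalanche duration is $\bar s(q)=1/\nu(q)$. The level $q$ is *subcritical* if $\bar s(q)$ stays bounded as $N\to\infty$. The threshold $f_c$ is the supremum of the subcritical levels, and $\bar s\sim(f_c-q)^{-\gamma}$ defines $\gamma$.

The dynamics depends only on the order of the fitnesses. If $\mu$ is the invariant measure of $F$, the coordinate-independent threshold is therefore
$$p_c=\mu([0,f_c]).$$
Random updating with any continuous law has $p_c\approx0.667$ [4]. Theorem 1.2 of [6] gives the rigorous bound $p_c\le1-e^{-10/3}<0.965$.

Let $P_{all}(j)$ be the frequency of the event $X_{n+j}=X_n$. We use the mean number of returns within $t$ steps,
$$G(t)=\Big\langle \#\{1\le j\le t: X_{n+j}=X_n\}\Big\rangle_n .$$
The law $P_{all}(t)\sim t^{-\tau_{all}}$, with $N\to\infty$ taken first, corresponds to $G(t)\sim t^{1-\tau_{all}}$. Random updating gives $\tau_{all}\approx0.42$ and $\gamma\approx2.70$ [3,4]. The exponent $\tau_{all}$ is one of the two used in [7] to identify the universality class.

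Our main tool is a sum rule. Suppose that $\mu$ is ergodic and each initial fitness is $\mu$-typical. Then, for any given measurable set $B$,
$$\text{values in }B\text{ are consumed at rate }3\mu(B)\text{ per step.}\tag{1}$$
Indeed, a site updated $h$ times has consumed the first $h$ points of its orbit. By the ergodic theorem, $h\mu(B)+o(h)$ of them lie in $B$. After $T$ steps the numbers $h$ add up to $3T$, and sites updated only finitely often contribute $O(1)$.

Every step with minimum at most $q$ consumes a value in $[0,q]$, so $\nu(q)\ge1-3\mu([0,q])$. For every ergodic map with a continuous invariant measure we obtain
$$p_c\ge 1/3,\tag{2}$$
which is the mean-field value of the random model [11].

## III. Maps

Following [7], we call $F$ *chaotic* if its Lyapunov exponent $\Lambda=\int\ln|F'|\,d\mu$ is positive. We call it *$\delta$-correlated* if
$$C(m)=\int (f-\bar f)\,(F^m(f)-\bar f)\,d\mu$$
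vanishes for all $m\ge1$, where $\bar f$ is the mean of $\mu$.

### A. Markov maps

Realizing a Markov chain by a piecewise linear map is standard [12]. We combine this with the mirror symmetry that makes the tent map $\delta$-correlated.

Start from a stationary sequence of *ranks* $a_n\in\{1,2,\dots\}$, in which rank $a$ has probability $\pi_a$. Fix $b\in(1/2,1)$. Divide $(b,1]$ into intervals $J_1,J_2,\dots$ of lengths $(1-b)\pi_a$, placed from right to left, and put $J_*=[0,b]$. Write the midpoint of $J_a$ as $b+\epsilon_a$, and set
$$\eta_a=\frac{\epsilon_a}{\epsilon_a+b/2}\le\frac{2(1-b)}{b}.\tag{3}$$

Next, *mark* some times. We require that, given the whole rank sequence, time $n$ is marked with probability $\eta_{a_n}$ and the marks are pairwise independent. In both applications, rank and mark are functions of the state $\alpha$ of an irreducible, aperiodic, positive recurrent Markov chain. Each state has at most $d$ successors. Denote the transition probabilities by $P_{\alpha\beta}$ and the stationary law by $p_\alpha$.

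Assign the marked states to $J_*$ and the unmarked states of rank $a$ to $J_a$. Share each of these intervals among its states in proportion to $p_\alpha$. State $\alpha$ receives two intervals $I_\alpha^\pm$ that are mirror images about the midpoint.

Cut $I_\alpha^+$ into pieces of relative lengths $P_{\alpha\beta}/2$, one for each $I_\beta^\pm$. Let $F$ map each piece linearly onto its target, and let $F$ take equal values at mirror points. Let $\mu$ spread mass $p_\alpha/2$ uniformly over each $I_\alpha^\pm$.

Under $\mu$, the itinerary $(\alpha_n,\sigma_n)$ consists of the stationary chain and independent fair signs. The map has the following properties.

**Invariant density.** The measure $\mu$ is invariant. Its density equals $(1-\eta_a)/(1-b)$ on $J_a$ and is a positive constant on $J_*$. For the values of $b$ used below, it is bounded above and away from zero.

**Expansion and mixing.** Let $\rho_\alpha$ be the density on $I^\pm_\alpha$. The slopes are
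$$|F'|=\frac{2|I^+_\beta|}{P_{\alpha\beta}|I^+_\alpha|}=\frac{2p_\beta}{p_\alpha P_{\alpha\beta}}\,\frac{\rho_\alpha}{\rho_\beta}\ge\frac{2\rho_\alpha}{\rho_\beta}.$$
Hence $|(F^n)'|\ge c\,2^n$. The itinerary therefore determines the point, and $F$ inherits mixing from the chain. If the chain is finite, $F$ has finitely many branches and mixes exponentially [12]. The interval lengths cancel between returns to a fixed state, so
$$\Lambda=\ln2-\sum_{\alpha,\beta} p_\alpha P_{\alpha\beta}\ln P_{\alpha\beta}\in[\ln2,\ln 2d].$$

**$\delta$-correlation.** Write $f_n-b=g_n+\sigma_n r_n$. Here $g_n=-b/2$ at marked times, $g_n=\epsilon_{a_n}$ otherwise, and $r_n$ is the distance to the relevant midpoint. Reversing $\sigma_n$ changes neither the states, nor $r_n$, nor the later fitnesses. Thus, for $m\ge1$,
$$\langle\sigma_0r_0\rangle=\langle\sigma_0r_0(f_m-b)\rangle=\langle g_0\sigma_mr_m\rangle=0 .$$
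Given the ranks, $g_0$ and $g_m$ are independent, and by (3) they have mean zero. Consequently $\bar f=b$ and $C(m)=0$.

**Order.** Marked values lie below unmarked ones. Among unmarked values, a higher rank means a lower fitness.

Conjugating $F$ by the distribution function of $\mu$ gives a piecewise linear map with uniform invariant measure and the same BS histories. All results below hold for that map too, although it need not be $\delta$-correlated.

### B. Aging map

The rank sequence is a concatenation of blocks $1,2,\dots,L$ with independent lengths $L\ge48$. We call the rank the *age*. Renewal structures of this kind are familiar from intermittency [13]. For $a\ge48$ take
$$\Pr(L\ge a)=\Big(\frac{48}{a}\Big)^{1+\theta}\quad(0<\theta<1),\qquad \Pr(L\ge a)=\frac{48\ln^248}{a\ln^2a}\quad(\theta=0).$$
Then $\pi_a=\Pr(L\ge a)/\langle L\rangle$. The tail $R(t)=\sum_{a\ge t}\pi_a$ is of order $t^{-\theta}$, or $1/\ln t$ when $\theta=0$. Since $a^2\pi_a$ is nondecreasing,
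$$R(t)\ge t^2\pi_t\sum_{a\ge t}a^{-2}\ge t\,\pi_t .\tag{4}$$

Choose $b=0.99$, so that $\eta_a<1/48$. Divide the ages into groups of 48 consecutive ages. Whenever a block enters a group, draw afresh the set $D$ of ages to be marked, independently of the block lengths, with
$$\Pr(D=\{i,j\})=\eta_i\eta_j,\qquad \Pr(D=\{i\})=\eta_i\Big(1-\sum_{j\ne i}\eta_j\Big).$$
The remaining probability, $1-\sum_i\eta_i+\sum_{i<j}\eta_i\eta_j>0$, goes to $D=\emptyset$. The marks are then pairwise independent with the required probabilities. The pair $(a,D)$ is the state of the chain.

A block may end inside a group, but it always begins with a complete one. Hence two truncated groups are never adjacent, and $h$ consecutive values meet at most $2h/48+3$ groups. Each group has at most two marks, so
$$h\text{ consecutive values of an orbit contain at most } h/12+6\text{ marks.}\tag{5}$$

### C. Nested map

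Fix $K\ge2$ and put $M=10\cdot2^K$. Let $\omega_1$ be the word consisting of the single rank 1. For $2\le a\le K$, let $\omega_a$ consist of $5M$ copies of $\omega_{a-1}$ followed by a *run* of $M|\omega_{a-1}|$ symbols $a$. Its length is $\ell_a=(6M)^{a-1}$, and one sixth of its symbols equal $a$.

The rank sequence repeats $\omega_K$. After each copy we insert one symbol $K+1$ with probability $1/M$, which makes the sequence aperiodic. This symbol counts as a run of length one.

The marks are independent given the ranks, and $b$ is chosen so close to 1 that $\eta_a\le1/(M\ell_K)$. The state consists of the position in the word and the mark, so the chain is finite. Moreover,
$$\mu(J_1)\le\pi_1\le(5/6)^{K-1}.\tag{6}$$

### D. Three-band and logistic maps

A *three-band map* permutes three disjoint intervals cyclically,
$$B_2\to B_0\to B_1\to B_2,$$
where $B_2$ denotes the lowest one. We assume that the bands carry an ergodic, absolutely continuous invariant measure $\mu$. Each band then has mass $1/3$.

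For an integer $r\ge2$, an example is
$$F(f)=f+\tfrac13\quad(f<\tfrac23),\qquad F(f)=\tfrac13\,(3rf \bmod 1)\quad(f\ge\tfrac23).\tag{7}$$
Its third iterate on each band is a Bernoulli map. Thus $\mu$ is uniform and $\Lambda=\frac13\ln r$.

Another example is the logistic map $\lambda f(1-f)$ at the upper end of the period-three window, $\lambda\approx3.8568$. Its critical orbit lands on a repelling cycle, so it has such a measure with $\Lambda>0$ [14]. The simulations of [7] avoided the windows, but the map is chaotic at this parameter.

## IV. Models

Table 1 summarizes the results proved in this section.

| Updating | $p_c$ | $\gamma$ | $\tau_{all}$ |
|---|---|---|---|
| random (numerical) | $0.667$ | $2.70$ | $0.42$ |
| aging | $\ge1/3$ | | $\le\theta$ |
| nested | $\ge1-(5/6)^{K-1}$ | | |
| three-band, Eq. (7) | $1/3$ | $1$ | $\ge1/2$ |

**Table 1.** The first row is from [3,4]. The last row refers to the initial conditions (12).

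### A. Aging updating

**Result 1.** *For the aging map, every $N\ge3$ and Lebesgue-almost every initial condition,*
$$G(t)\ge10^{-8}\,t\,R(t)\qquad\text{for all } t\ge3\times10^6.\tag{8}$$
*Hence $\tau_{all}\le\theta$. For $\theta=0$, $G(t)/t$ decays no faster than $1/\ln t$, so $\tau_{all}=0$.*

The constants are not optimized. Without marks, the oldest site would remain oldest until its block ended, and this would trap the activity. The marks that cancel $C(m)$ can carry the activity far away. We must show that they rarely do.

Call a step *plain* if the active site is unmarked. No site is then marked, and the active site has the largest age on the ring.

*Step 1: marks add little activity.* In any time interval, let $u_y$ count the steps at site $y$ and $w_y$ the plain ones. Put $W=\sum_yw_y$. Site $y$ is updated $h_y=u_{y-1}+u_y+u_{y+1}$ times. Each non-plain step at $y$ consumes a mark there, so (5) gives
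$$u_y\le w_y+h_y/12+6.$$
Set $e_y=\max(u_y-8,0)$ and $E_y=e_{y-1}+e_y+e_{y+1}$. Then $h_y\le24+E_y$, and hence $e_y\le w_y+E_y/12$. Summing over $y$, we find
$$u_y\le8+e_y,\qquad h_y\le24+E_y,\qquad \sum_ye_y\le\tfrac43W,\qquad\sum_yE_y\le4W.\tag{9}$$

*Step 2: the largest age often climbs steadily.* Fix an integer $k\ge8576$, and put $A=24k$ and $R=R(A)$. A value is *old* if its age is at least $A$, and a block is *long* if $L\ge A$. A step is old if some site holds an old value just before it. By (1), old values are consumed at rate $3R$, and long blocks are used at rate $3\pi_A$.

All old values of one block are consumed within a single maximal interval of old steps. If such an interval involves $B$ long blocks, at most $B$ sites consume old values in it. By (9), they consume at most $24B+4W$ values. Plain old steps therefore have frequency at least
$$\tfrac14(3R-72\pi_A)=\tfrac34R-18\pi_A .$$

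Delete from these intervals every step that ends a long block. An interval of old steps can only terminate with such a step. Thus both the deleted steps and the remaining pieces have frequency at most $3\pi_A$. Within a piece, the largest age never decreases, and it increases at every plain step.

Cut each piece into consecutive intervals with exactly $2k$ plain steps, which we call *climbs*. Fewer than $2k$ plain steps per piece are left over. By (4), the plain steps in climbs have frequency at least
$$\tfrac34R-(21+6k)\pi_A\ge\tfrac34R-\frac{21+6k}{24k}R\ge\frac R4 .$$
Climbs therefore occur at rate at least $R/(8k)$.

*Step 3: each climb contains many returns.* Apply (9) to one climb, so that $W=2k$. Let $S$ be the set of sites active in its last $k$ plain steps.

When such a site is active, its age exceeds the largest age at the start of the climb by at least $k$. It has therefore been updated at least $k$ times, and $E_y\ge k-24\ge k/2$. Since $\sum_yE_y\le8k$, we get $|S|\le16$.

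Let $U$ be the set of sites within distance $k$ of $S$. Then $|U|\le33k$. By (9), the number of steps of the climb that occur in $U$ is at most
$$8\cdot33k+\tfrac83k\le267k.\tag{10}$$

Between the last $k$ plain steps lie maximal sequences of non-plain steps, which we call *waves*. Each wave follows a plain step at a site of $S$, and no site was marked just before that step. Every site active in the wave has thus been updated since then. It lies within distance one of a site that was active at that plain step or earlier in the wave.

A wave that leaves $U$ must consequently visit each distance $1,\dots,k$ from $S$. By (10), at most 267 waves do so. Removing them leaves at most 268 intervals of consecutive steps. These steps all occur in $U$, so each interval lasts at most $267k$ steps.

Group the last $k$ plain steps by interval and by site. There are at most $268\cdot16=4288$ groups. By the Cauchy–Schwarz inequality, the number of pairs lying in a common group is at least
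$$\frac12\Big(\frac{k^2}{4288}-k\Big)\ge\frac{k^2}{17152}.$$
Each such pair is a return within $267k$ steps.

Combining Steps 2 and 3 gives $G(267k)\ge kR(24k)/137216$. Taking $k=\lfloor t/267\rfloor$ and using the monotonicity of $G$ and $R$ proves (8). ∎

The usual avalanche scaling form also fails for this map. Choose $q>b$ with $\mu([0,q])<1/3$. This level is subcritical, and all values beyond some age $A_q$ lie below it.

A step that consumes a value of age at least $A_q+s$ is preceded by at least $s$ consecutive steps with minimum below $q$. By (1), such steps have frequency at least $R(A_q+s)$. Avalanche durations thus have a heavy tail strictly below the threshold, where the BS scaling form [3] requires a cutoff.

### B. Nested updating

**Result 2.** *For the nested map, every $N\ge3$ and Lebesgue-almost every initial condition, $\bar s(q)\le2^K$ for all $q<\inf J_1$. Hence*
$$p_c\ge1-(5/6)^{K-1}.\tag{11}$$

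The reason is that a long run of low values at one site makes its neighbors skip most of their own lower-priority values.

Give each step the rank of the active value, or rank $\infty$ if that value is marked. Let $T_a$ count the steps of rank at most $a$ among the first $T$, and let $x_a=\liminf T_a/T$. At such a step, all sites are unmarked and have rank at most $a$.

Fix $2\le a\le K$. An *intrusion* in an orbit is either a run of rank greater than $a$ or a single marked value. The number of intrusions per value is at most
$$\sum_{a<j\le K}\frac1{\ell_j}+\frac2{M\ell_K}\le\frac3{M\ell_a}.$$

A *burst* is a maximal interval of steps of rank greater than $a$. Every site active in a burst uses one of its own intrusions. No intrusion serves two bursts, because all steps have rank greater than $a$ while any site is inside an intrusion.

The values consumed by steps of rank at most $a$ form segments of the $N$ orbits, of total length $3T_a$. Each burst adds at most one segment for each site it updates, and hence at most three for each intrusion it uses. By (1), the number of segments is at most
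$$\frac{27T}{M\ell_a}+o(T).$$

A segment contains only ranks at most $a$, so it is a subword of a repetition of $\omega_a$. If its length is $h$, it contains at most $(h+\ell_a)/6$ symbols $a$. Every step of rank exactly $a$ consumes one of these symbols. Therefore
$$T_a-T_{a-1}\le\frac{T_a}2+\frac{27T}{6M}+o(T),$$
and so
$$x_{a-1}+\frac{10}M\ge\frac12\Big(x_a+\frac{10}M\Big).$$

Marks and symbols $K+1$ are consumed at total rate at most $6/(M\ell_K)$. Thus $x_K+10/M\ge1$. Iterating the inequality gives
$$x_1\ge2^{1-K}-\frac{10}M=2^{-K}.$$
At a step of rank 1 the minimum lies in $J_1$. This proves the bound on $\bar s$, and (6) gives (11). ∎

Now compare the nested map with independent updating drawn from the same measure $\mu$. The two signals have identical invariant densities and identical autocorrelation functions. Yet for $K=20$ the first has $p_c>0.968$, while the second has $p_c<0.965$ rigorously and $p_c\approx0.667$ numerically. The entire shift is due to higher correlations, although the map has finitely many branches and mixes exponentially.

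### C. Three-band and logistic updating

Write $z_x=i$ when site $x$ is in the band $B_i$. We consider initial conditions of the form
$$z_x=1+\tfrac12\big(\kappa_{x+1/2}-\kappa_{x-1/2}\big),\tag{12}$$
where the slopes $\kappa=\pm1$ are not all equal. These conditions contain an open set. For even $N$, one example places the sites alternately in $B_2$ and $B_0$.

**Result 3.** *For a three-band map and $\mu$-typical initial values satisfying (12), the distribution of the minimum is exactly $3\mu$ restricted to $B_2$, for every $N$. Thus*
$$p_c=\tfrac13,\qquad \bar s(q)=\frac1{3\mu(B_2\cap(q,1])}.\tag{13}$$
*Moreover,*
$$G(t)\le\sqrt t\qquad\text{for } t\le(N-1)^2/4,\tag{14}$$
*so that $\tau_{all}\ge1/2$.*

Since the slopes are not all equal, some site has $z=2$. The active site $x$ must be such a site, so $\kappa_{x-1/2}=-1$ and $\kappa_{x+1/2}=+1$. By (12), its neighbors have $z\in\{0,1\}$.

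The update sends $z_x$ to 0 and raises each $z_{x\pm1}$ by one. This is precisely the effect of exchanging the two slopes, so the form (12) persists. The bands follow the toppling rule of [1]. The slopes follow the single-step growth model [15], a correspondence known from chip-firing [16].

Every step consumes exactly one value in $B_2$, namely the minimum. The sum rule (1) then gives its distribution and proves (13). For the map (7) we obtain $f_c=1/3$ and $\bar s=1/[3(f_c-q)]$, so $\gamma=1$ exactly.

To prove (14), let $u_y$ count the steps at $y$ in an interval of $t$ steps. During this interval $\kappa_{y+1/2}$ changes by $2(u_{y+1}-u_y)$. Hence $|u_{y+1}-u_y|\le1$. If $u_x\ge k$ and $2k-1\le N$, it follows that
$$t\ge k+2\sum_{j=1}^{k-1}(k-j)=k^2 .$$
For $t\le(N-1)^2/4$, the choice $k=\lfloor\sqrt t\rfloor+1$ gives a contradiction. No site is therefore active more than $\sqrt t$ times in $t$ steps. ∎

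## V. Conclusions

Chaos alone does not determine the critical behavior of the BS model. The aging maps with $\theta<0.42$ have more returns than the BS law allows, and the three-band maps have fewer. Bounds (8) and (14) also contradict each other for any $\theta<1/2$. The failure of universality therefore does not depend on the numerical value of any exponent.

Adding mixing and exact $\delta$-correlation to chaos does not restore universality, as the aging maps show. Their rule is isotropic and has no periodic phase to conserve. The proposal of [9] thus also needs a hypothesis on memory that goes beyond $C(m)$.

The correlation time does not determine the threshold either. The $\delta$-correlated nested maps bring $p_c$ arbitrarily close to 1. The three-band maps, whose correlations never decay, attain the lower bound (2). Both ends of the range $1/3\le p_c\le1$ are therefore sharp for chaotic maps.

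Several questions remain open.

- Our results do not contradict the simulations of [7] for the Bernoulli and tent maps. We do not know whether exponential mixing suffices for BS exponents, and we have not explained the fitted $r^{-0.78}$ shift of the Bernoulli threshold.
- For $0<\theta<1$ we have proved only $\tau_{all}\le\theta$, not equality.
- Our $\delta$-correlated maps have bounded but non-uniform densities. We have not obtained uniform density and $\delta$-correlation in the same coordinate.
- The three-band model remains to be solved for initial conditions outside (12).

## References

1. P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).
2. P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).
3. M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).
4. P. Grassberger, Phys. Lett. A **200**, 277 (1995).
5. R. Meester and D. Znamenski, Ann. Probab. **31**, 1986 (2003); Commun. Math. Phys. **246**, 63 (2004).
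6. O. Hénard, *Avalanche sharpness and the stationary state of the Bak–Sneppen model on* $\mathbb Z^d$, arXiv:2611.21862.
7. P. De Los Rios, A. Valleriani and J. L. Vega, *Self-organized criticality in deterministic systems with disorder*, arXiv:cond-mat/9706209; see also Phys. Rev. E **56**, 4876 (1997).
8. R. Cafiero, A. Valleriani and J. L. Vega, Eur. Phys. J. B **4**, 405 (1998).
9. G. J. M. Garcia and R. Dickman, arXiv:cond-mat/0304288 and arXiv:cond-mat/0403036.
10. R. Vilela Mendes, arXiv:nlin/0409064.
11. H. Flyvbjerg, K. Sneppen and P. Bak, Phys. Rev. Lett. **71**, 4087 (1993).
12. A. Boyarsky and P. Góra, *Laws of Chaos* (Birkhäuser, 1997).
13. P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988).
14. M. Misiurewicz, Publ. Math. IHÉS **53**, 17 (1981); W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Ch. V.
15. P. Meakin, P. Ramanlal, L. M. Sander and R. C. Ball, Phys. Rev. A **34**, 5091 (1986).
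16. A. Björner, L. Lovász and P. W. Shor, Eur. J. Combin. **12**, 283 (1991).
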